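\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofclaim}
 {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}
\let\leq\leqslant
\let\geq\geqslant

\title[The Erd\H{o}s-P\'osa constant of rooted tree minors]
{The Erd\H{o}s-P\'osa constant of rooted tree minors: a linear bound and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a tree on $t$ vertices and let $S$ be a set of vertices of a graph $G$. Claus, Joret, Rambaud, and Robinson (2026) proved that if $G$ has no $k$ disjoint $S$-rooted models of $T$, then some $g(t)k$ vertices meet all such models, where $g(t)=2^{O(t^2)}$. They conjectured that $t(k-1)$ vertices suffice, as is known for unrooted models and for $T=K_2$.

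We show that $7t(k-1)$ vertices suffice, and we disprove the conjecture. It fails even asymptotically: there is an absolute constant $\varepsilon>0$ such that, for all large $t$ and $k$, more than $(1+\varepsilon)tk$ vertices can be necessary.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP} proved that the cycles of a graph without $k$ disjoint cycles can be met by $O(k\log k)$ vertices. Robertson and Seymour~\cite{RS} established a duality of this kind for the models of any planar graph $H$, and the bound $O_H(k\log k)$ holds in that generality~\cite{CHJR}. For forests the logarithm disappears, by a theorem of Fiorini, Joret, and Wood~\cite{FJW}. For a tree on $t$ vertices, Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM} determined the exact bound, which is $t(k-1)$.

Our subject is the rooted version of this last result. A \emph{model} of $H$ in $G$ assigns to the vertices of $H$ pairwise disjoint nonempty connected subsets of $V(G)$, the \emph{branch sets}, so that adjacent vertices receive sets joined by an edge. Given $S\subseteq V(G)$ and $R\subseteq V(H)$, it is a \emph{model of $(H,R)$ in $(G,S)$} if the branch set of each vertex of $R$ meets $S$. When $R=V(H)$, we call it an \emph{$S$-rooted model} of $H$.

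For $S$-rooted models of a fixed $t$-vertex tree, Hodor, La, Micek, and Rambaud~\cite{HLMR} obtained a hitting set of size $O(k^2)$, and they conjectured a bound of $O(tk)$. Claus, Joret, Rambaud, and Robinson~\cite{CJRR} proved a bound $g(t)k$ with $g(t)=2^{O(t^2)}$, as well as $(t^2-1)(k-1)$ for paths and $21(t-1)(k-1)$ for stars. We prove the following.

\begin{theorem}[Upper bound]\label{thm:main}
Let $T$ be a tree on $t$ vertices and let $R\subseteq V(T)$. For every graph $G$, every $S\subseteq V(G)$, and every positive integer $k$, either there are $k$ vertex-disjoint models of $(T,R)$ in $(G,S)$, or some set of at most $7t(k-1)$ vertices meets all of them.
\end{theorem}

Claus et al.\ conjectured in \cite[Section~6]{CJRR} that the right bound is $t(k-1)$, for every $t$-vertex forest $F$ and every $R\subseteq V(F)$. The graph $K_{tk-1}$ shows that one cannot do better. The conjecture holds for trees with $R=\emptyset$ by~\cite{DJMM}, and for $S$-rooted models of $K_2$ by Gallai's theorem on $S$-paths~\cite{Gallai}. Our second result is that it is false, already for fully rooted trees, and that no lower-order term can repair it.

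\begin{theorem}[Lower bound]\label{thm:lower}
For all integers $t,k\geq 10^6$, there are a tree $T$ on $t$ vertices, a graph $G$, and a set $S\subseteq V(G)$ such that $G$ has no $k$ vertex-disjoint $S$-rooted models of $T$, while every set meeting all $S$-rooted models of $T$ has more than $(1+10^{-6})tk$ vertices.
\end{theorem}

Thus, for large $t$, the best function $g$ in the theorem of~\cite{CJRR} satisfies
\[
(1+10^{-6})\,t<g(t)\leq 7t,
\]
whereas in the unrooted setting it is $t$. We do not determine the optimal constant.

The proof of Theorem~\ref{thm:main} builds on Diestel's proof of the excluded forest theorem~\cite{Diestel}, which grows a model of $T$ whose branch sets all meet a small separator. From~\cite{HLMR} we take the idea of pushing this separator towards $S$, and from~\cite{DJMM} that of cutting off models one at a time. The difficulty is that the paths joining a model to $S$ may cross the rest of the graph. We therefore postpone the choice of these paths, and carry their starting points along as we sweep through the graph. At each step we find a new model, or we complete many of the postponed paths.

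In Theorem~\ref{thm:lower}, the tree is essentially a star with every edge subdivided once. Most of $S$ induces an expander of bounded degree, in which the central branch sets have to waste vertices of $S$. We attach a gadget that makes deleting $S$ a nearly optimal way of meeting all models, but that removes only part of the waste.

Theorem~\ref{thm:main} also improves the bound $(g(t)+2t^2)k$ proved in~\cite{CJRR} for forests. The new bound is optimal up to a constant factor once $k$ is at least the number of components.

\begin{theorem}\label{thm:forest}
Let $F$ be a forest with $t$ vertices and $c$ components, and let $R\subseteq V(F)$. For every graph $G$, every $S\subseteq V(G)$, and every positive integer $k$, either there are $k$ vertex-disjoint models of $(F,R)$ in $(G,S)$, or some set of at most $19tk+10tc$ vertices meets all of them.
\end{theorem}

\subsubsection*{Organization of the paper}
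Section~\ref{sec:prelim} contains definitions and lemmas on separations. Theorems~\ref{thm:main}, \ref{thm:lower}, and~\ref{thm:forest} are proved in Sections~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:forests}, respectively. Section~\ref{sec:lower} can be read independently of Section~\ref{sec:upper}. Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $U\subseteq V(G)$, we write $N_G(U)$ for the set of vertices outside $U$ with a neighbor in $U$. The vertices of $S$ are called \emph{terminals}. When we work in a subgraph, $S$ stands for the set of terminals of that subgraph.

A \emph{path decomposition} of $G$ is a sequence of vertex sets, called \emph{bags}, such that each vertex lies in a nonempty interval of bags and each edge has both ends in some bag.

\begin{theorem}[Bienstock, Robertson, Seymour, and Thomas~\cite{BRST}]\label{thm:BRST}
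A graph with no model of some $t$-vertex forest has a path decomposition whose bags have size at most $t-1$.
\end{theorem}

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and with no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$, and its \emph{inner terminals} are the terminals in $A\setminus B$. We write $(A,B)\leq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$.

An \emph{$X$--$Y$ linkage} is a set of vertex-disjoint paths, possibly of length $0$, each with its first vertex in $X$ and its last vertex in $Y$. We say that $X$ is \emph{linked to} $Y$ if there is such a linkage of size $|X|$. We need two standard facts. The first is Menger's theorem applied in $G[B\cap A']$.

\begin{lemma}\label{lem:menger}
Let $(A,B)\leq(A',B')$ be separations of $G$. Then there are a separation $(A^*,B^*)$ with $(A,B)\leq(A^*,B^*)\leq(A',B')$ and an $(A\cap B)$--$(A'\cap B')$ linkage of size $|A^*\cap B^*|$ whose paths meet $A$ only in their first vertex and $B'$ only in their last vertex.
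\end{lemma}

Each of these paths has exactly one vertex in $A^*\cap B^*$, and it stays in $B^*$ from that vertex on.

\begin{lemma}[Perfect~\cite{Perfect}]\label{lem:perfect}
The sets of last vertices of the $X$--$Y$ linkages in a graph are the independent sets of a matroid on $Y$.
\end{lemma}

For the rest of this section, fix a tree $T$ on $t$ vertices, a graph $G$, a set $S\subseteq V(G)$, and a set $Z\subseteq V(G)$ that is linked to $S$. Later, $Z$ will consist of the starting points of the postponed paths. A separation $(A,B)$ is \emph{admissible} if
\[
Z\subseteq A,\qquad |A\cap B|\leq |Z|+t,\qquad\text{and $A\cap B$ is linked to $S$ in $G[B]$.}
\]
For example, $(Z,V(G))$ is admissible. If $(A,B)$ satisfies the first two conditions, we may apply Lemma~\ref{lem:menger} with $(A',B')=(V(G),S\cap B)$. This gives an admissible separation $(A^*,B^*)\geq(A,B)$ with the same inner terminals and with order at most $|A\cap B|$. We say that it is obtained by \emph{pushing} $(A,B)$.

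Let $(A,B)$ be admissible, and let $S_0$ be its set of inner terminals. A \emph{cut} of $(A,B)$ is a smallest set of vertices meeting all paths from $Z$ to $S_0$ in $G[A]$. We denote its size by $\lambda(A,B)$. Given $Z'\subseteq A\cap B$, we say that $(A,B)$ \emph{reduces $Z$ to $Z'$} if $G[A]$ has a $Z$--$(Z'\cup S_0)$ linkage of size $|Z|$ in which every vertex of $Z'$ is a last vertex.

\begin{lemma}\label{lem:reduce}
Let $(A,B)$ be admissible, let $Y$ be a cut of $(A,B)$, and let $\lambda=|Y|$. Then $A\cap B$ can be partitioned into sets $Z'$ and $Q$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|Z'|=|Z|-\lambda$, and hence $|Q|=|A\cap B|-|Z|+\lambda\leq t+\lambda$;
\item $(A,B)$ reduces $Z$ to $Z'$;
\item every component of $G-(Y\cup Q)$ that contains an inner terminal lies in $A\setminus(B\cup Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $Z$--$S$ linkage of size $|Z|$, and stop each path at its first vertex in $(A\cap B)\cup S_0$. This shows that $Z$ is linked to $(A\cap B)\cup S_0$ in $G[A]$. By Menger's theorem, a largest $Z$--$S_0$ linkage in $G[A]$ has size $\lambda$. By Lemma~\ref{lem:perfect}, there is therefore a $Z$--$((A\cap B)\cup S_0)$ linkage of size $|Z|$ in $G[A]$ in which exactly $\lambda$ paths end in $S_0$. Let $Z'$ be the set of last vertices of the other paths, and let $Q=(A\cap B)\setminus Z'$. Then (a) and (b) hold.

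The set $Y$ meets each of the $\lambda$ paths ending in $S_0$, so it avoids the paths ending in $Z'$. Suppose that $G-(Y\cup Q)$ has a path from $S_0$ to $B\cup Z$. A shortest such path lies in $G[A]$ and ends in $Z\cup Z'$. In either case $G[A]-Y$ has a path from $S_0$ to $Z$, a contradiction. This proves (c).
\end{proof}

Enumerate $V(T)$ as $v_1,\dots,v_t$ so that each $T_j=T[\{v_1,\dots,v_j\}]$ is connected, and let $T_0$ be the empty graph. A separation $(A,B)$ \emph{carries} $T_j$ if it has order $|Z|+j$ and $G[A]$ contains a $Z$--$(A\cap B)$ linkage of size $|Z|$ and, disjoint from it, an $(A\cap B)$-rooted model of $T_j$. By counting, each path and each branch set then contains exactly one vertex of $A\cap B$.

A separation $(A',B')$ is \emph{near} $(A,B)$ if either $(A',B')\leq(A,B)$, or
\[
(A',B')\geq(A,B)\quad\text{and}\quad |A'\cap B'|+|S\cap(B\setminus B')|\leq|Z|+t.
\]
The next lemma is a version, relative to $Z$, of Diestel's argument~\cite{Diestel} as it is presented in~\cite{HLMR}.

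\begin{lemma}\label{lem:sweep}
Let $\mathcal G$ be a set of admissible separations containing $(Z,V(G))$. Suppose that, for every $(A,B)\in\mathcal G$, we have $B\neq\emptyset$ and $|A\cap B|\geq|Z|$, and all admissible separations near $(A,B)$ belong to $\mathcal G$. Then some member of $\mathcal G$ carries $T$.
\end{lemma}

\begin{proof}
For $j=0,\dots,t$ in turn, we find $(A_j,B_j)\in\mathcal G$ that carries $T_j$ and is such that
\begin{equation}\label{eq:max}
\text{all members of $\mathcal G$ strictly greater than $(A_j,B_j)$ have order more than $|Z|+j$.}
\end{equation}
We first find a separation $(A,B)$ carrying $T_j$ such that
\begin{equation}\label{eq:min}
\min\{|A'\cap B'| : (A',B')\in\mathcal G,\ (A',B')\geq(A,B)\}=|Z|+j.
\end{equation}

For $j=0$, take $(A,B)=(Z,V(G))$. Now let $j\geq1$. Suppose that some $x\in A_{j-1}\cap B_{j-1}$ has no neighbor in $B_{j-1}\setminus A_{j-1}$. Pushing $(A_{j-1},B_{j-1}\setminus\{x\})$ gives an admissible separation of order at most $|Z|+j-2$ whose only possible new inner terminal is $x$. It is near $(A_{j-1},B_{j-1})$, so it belongs to $\mathcal G$, contrary to~\eqref{eq:max}. Thus there is no such $x$. Since $B_{j-1}\neq\emptyset$, it follows that $B_{j-1}\setminus A_{j-1}\neq\emptyset$.

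If $j=1$, let $v$ be any vertex of $B_{j-1}\setminus A_{j-1}$. If $j\geq2$, choose $v$ in this set adjacent to the branch set of the neighbor of $v_j$ in $T_{j-1}$. Then $(A,B)=(A_{j-1}\cup\{v\},B_{j-1})$ carries $T_j$, with $\{v\}$ as the new branch set. Pushing $(A,B)$ gives an admissible separation near $(A_{j-1},B_{j-1})$, so the minimum in~\eqref{eq:min} is at most $|Z|+j$. It is at least $|Z|+j$ by~\eqref{eq:max} for $j-1$.

Now let $(A_j,B_j)$ be maximal among the separations attaining the minimum in~\eqref{eq:min}. Then~\eqref{eq:max} holds. Apply Lemma~\ref{lem:menger} to $(A,B)\leq(A_j,B_j)$, obtaining a separation $(A^*,B^*)$ and a linkage $\mathcal L$. By following $\mathcal L$ from $A^*\cap B^*$ to $A_j\cap B_j$, and then continuing to $S$ in $G[B_j]$, we see that $(A^*,B^*)$ is admissible. As $(A^*,B^*)\leq(A_j,B_j)$, it belongs to $\mathcal G$. By~\eqref{eq:min}, every vertex of $A\cap B$ therefore starts a path of $\mathcal L$. Appending these paths to the linkage and the branch sets in $G[A]$ shows that $(A_j,B_j)$ carries $T_j$.
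\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Fix a tree $T$ on $t$ vertices and $R\subseteq V(T)$. If $R=\emptyset$, we may replace $S$ by $V(G)$ and $R$ by $V(T)$ without changing the models, so we assume that $R\neq\emptyset$. In this section, a \emph{model} is a model of $(T,R)$. Every model spans a connected subgraph containing a terminal, and every $S$-rooted model of $T$ is a model.

Given $G$ and $Z$ as above, we say that a set $D\subseteq V(G)$ \emph{isolates} a separation $(A,B)$ if every component of $G-D$ containing an inner terminal lies in $A\setminus(B\cup Z)$ and contains no model. The following theorem describes one step of the sweep.

\begin{theorem}\label{thm:step}
Let $G$ be a nonempty graph, let $S\subseteq V(G)$, and let $Z\subseteq V(G)$ be linked to $S$. Then there are an admissible separation $(A,B)$, a partition of $A\cap B$ into sets $Z'$ and $Q$, and a set $D\supseteq Q$ isolating $(A,B)$, such that one of the following holds.
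\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{s1} $(A,B)$ carries $T$, $Q=\emptyset$, and $|D|\leq\frac73t$.
\item\label{s2} $(A,B)$ reduces $Z$ to $Z'$, and $A\setminus B\neq\emptyset$. With $\lambda=|Z|-|Z'|$, we have $|Q|\leq\frac52\lambda$ and $|D|\leq\frac72\lambda$.
\item\label{s3} $(A,B)$ reduces $Z$ to $Z'$. With $\lambda=|Z|-|Z'|$, we have $|D|\leq3\lambda+2t$, and some set $\Omega\subseteq A\setminus(B\cup Z)$ with $|N_G(\Omega)\setminus D|\leq\lambda$ contains a model.
\end{enumerate}
\end{theorem}

We first deduce the upper bound from it.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:step}]
Write $\nu(G)$ for the largest number of disjoint models in $G$, and $\tau(G)$ for the smallest size of a set meeting all models. We must show that $\tau(G)\leq7t\nu(G)$. Let $G$ be a counterexample with the fewest vertices.

Start with $G_1=G$ and $Z_1=\emptyset$. While $G_i$ is nonempty, apply Theorem~\ref{thm:step} to $G_i$ and $Z_i$, give the resulting objects the index $i$, and set
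\[
G_{i+1}=G_i[B_i\setminus Q_i],\qquad Z_{i+1}=Z'_i.
\]
Since $(A_i,B_i)$ is admissible, $Z_{i+1}$ is linked to $S$ in $G_{i+1}$. Each step removes a vertex or increases $|Z_i|$, so the process ends, with the empty graph.

Let $n_1$ and $n_3$ be the numbers of steps of types~\ref{s1} and~\ref{s3}. Let $\Lambda_2$ and $\Lambda_3$ be the sums of $\lambda_i$ over the steps of types~\ref{s2} and~\ref{s3}. The set $Z_i$ is empty at the start and at the end, so
\begin{equation}\label{eq:balance}
\Lambda_2+\Lambda_3=tn_1.
\end{equation}
Also, $V(G_{i+1})\setminus Z_{i+1}=B_i\setminus A_i\subseteq V(G_i)\setminus Z_i$. By induction on $i$, it follows that
\begin{equation}\label{eq:nbrs}
N_G(U)\subseteq N_{G_i}(U)\cup Q_1\cup\dots\cup Q_{i-1}
\quad\text{for every } U\subseteq V(G_i)\setminus Z_i.
\end{equation}

\begin{claim}\label{cl:pack}
$\nu(G)\geq n_1$.
\end{claim}

\begin{proofclaim}
We show by backward induction that $G_i$ contains a $Z_i$--$S$ linkage of size $|Z_i|$ and one model for each step $j\geq i$ of type~\ref{s1}, all pairwise disjoint. This is trivial for the empty graph. Such a system in $G_{i+1}$ meets $A_i$ exactly in $Z_{i+1}$, the set of first vertices of its paths.

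If step $i$ has type~\ref{s1}, append these paths to the linkage and the branch sets witnessing that $(A_i,B_i)$ carries $T$. This links $Z_i$ to $S$ and gives a new $S$-rooted model of $T$. Otherwise, append them to the linkage witnessing that $(A_i,B_i)$ reduces $Z_i$ to $Z_{i+1}$.
\end{proofclaim}

\begin{claim}\label{cl:hit}
$\tau(G)\leq\frac73tn_1+\frac72\Lambda_2+3\Lambda_3+2tn_3$.
\end{claim}

\begin{proofclaim}
It suffices to show that $D=\bigcup_iD_i$ meets all models. Suppose that a model avoids $D$, and let $s$ be a terminal in it. The sets $A_i\setminus B_i$ and $Q_i$ together partition $V(G)$, and $Q_i\subseteq D$ for all $i$, so $s\in A_i\setminus B_i$ for some $i$. The component of $G_i-D_i$ containing $s$ avoids $Z_i$ and contains no model. By~\eqref{eq:nbrs}, all its neighbors in $G$ are in $D$. Hence it contains our model, a contradiction.
\end{proofclaim}

The models in the sets $\Omega_i$ may meet those of Claim~\ref{cl:pack}, so we cannot add them to the packing. Instead, we use the minimality of $G$ to bound their number.

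\begin{claim}\label{cl:windows}
$2tn_3\leq\Lambda_2+\frac85\Lambda_3$.
\end{claim}

\begin{proofclaim}
We may assume that $n_3\geq1$. Let $D^*$ be the union of the sets $Q_i$ over the steps of type~\ref{s2} and of the sets $D_i\cup N_{G_i}(\Omega_i)$ over the steps of type~\ref{s3}. Then $D^*$ contains every $Q_i$, and
\[
|D^*|\leq\tfrac52\Lambda_2+4\Lambda_3+2tn_3.
\]
By~\eqref{eq:nbrs}, we have $N_G(\Omega_i)\subseteq D^*$. A model in $G-D^*$ that meets $\Omega_i$ would thus lie in $\Omega_i\setminus D_i$, which is impossible because $D_i$ isolates $(A_i,B_i)$.

Let $\Omega=\bigcup_i\Omega_i$. The sets $\Omega_i$ are pairwise disjoint and each contains a model, so $\nu(G-\Omega)\leq\nu(G)-n_3$. By the minimality of $G$,
\[
7t\nu(G)<\tau(G)\leq|D^*|+\tau(G-\Omega)\leq|D^*|+7t(\nu(G)-n_3).
\]
Hence $7tn_3\leq|D^*|$, and so $5tn_3\leq\frac52\Lambda_2+4\Lambda_3$.
\end{proofclaim}

The three claims and~\eqref{eq:balance} give
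\[
\tau(G)\leq\tfrac73tn_1+\tfrac92\Lambda_2+\tfrac{23}5\Lambda_3
\leq\left(\tfrac73+\tfrac{23}5\right)tn_1\leq7t\nu(G),
\]
contrary to the choice of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Call an admissible separation $(A,B)$ \emph{clean} if it has a cut $Y$ such that $G[A\setminus B]-Y$ contains no model. For a clean separation we always use such a cut. Then $Y$, together with the set $Q$ from Lemma~\ref{lem:reduce}, isolates $(A,B)$, and $|Y\cup Q|\leq2\lambda(A,B)+t$.

Let $\mathcal G$ be the set of clean separations $(A,B)$ with
\[
\lambda(A,B)<\tfrac23t,\qquad|A\cap B|\geq|Z|,\qquad B\neq\emptyset.
\]
It contains $(Z,V(G))$. Every member of $\mathcal G$ is isolated by a set of at most $\frac73t$ vertices. So if a member $(A,B)$ carries $T$, then~\ref{s1} holds with $Z'=A\cap B$ and $Q=\emptyset$.

Otherwise, Lemma~\ref{lem:sweep} gives $(A_0,B_0)\in\mathcal G$ and an admissible separation $(A,B)\notin\mathcal G$ near $(A_0,B_0)$. Let $Y_0$ and $Y$ be cuts of these two separations, and let $\lambda=|Y|$. Apply Lemma~\ref{lem:reduce} to both, obtaining $Q_0$ for the first and $Z',Q$ for the second. Then $(A,B)$ reduces $Z$ to $Z'$, and $\lambda=|Z|-|Z'|$.

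Suppose first that $(A,B)$ is clean, and let $D=Y\cup Q$. If $\lambda\geq\frac23t$, then $|Q|\leq t+\lambda\leq\frac52\lambda$, and there is an inner terminal. If $\lambda<\frac23t$, then $|A\cap B|<|Z|$ or $B=\emptyset$. In both of these cases $|Q|\leq\lambda$ and $A\setminus B\neq\emptyset$. Thus~\ref{s2} holds.

Suppose now that $(A,B)$ is not clean. Then $G[A\setminus B]-Y$ contains a model. Let $\Omega$ be the vertex set of the component of $G-(Y\cup Q)$ containing it. We have $N_G(\Omega)\subseteq Y\cup Q$, and $\Omega\subseteq A\setminus(B\cup Z)$ by Lemma~\ref{lem:reduce}(c). To obtain~\ref{s3}, it remains to find a set $D\supseteq Q$ of size at most $3\lambda+2t$ that isolates $(A,B)$.

If $(A,B)\leq(A_0,B_0)$, take $D=Y\cup Q\cup Y_0$. This set has size at most $2\lambda+2t$. It isolates $(A,B)$ by Lemma~\ref{lem:reduce}(c), since $A\setminus B\subseteq A_0\setminus B_0$ and $G[A_0\setminus B_0]-Y_0$ contains no model.

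Otherwise $(A,B)\geq(A_0,B_0)$, and the set $S'=S\cap(B_0\setminus B)$ satisfies $|A\cap B|+|S'|\leq|Z|+t$. Take $D=Y_0\cup Q_0\cup S'\cup Q$. Every inner terminal of $(A,B)$ outside $S'$ is an inner terminal of $(A_0,B_0)$, and $Y_0\cup Q_0$ isolates $(A_0,B_0)$. Since $A_0\setminus B_0\subseteq A\setminus B$, the set $D$ isolates $(A,B)$. Moreover, $\lambda(A_0,B_0)\leq\lambda$ because $(A_0,B_0)\leq(A,B)$, so $|Y_0\cup Q_0|\leq2\lambda+t$. Finally, $|Q|+|S'|\leq\lambda+t$ by Lemma~\ref{lem:reduce}(a). Hence $|D|\leq3\lambda+2t$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\subsection{The construction}
We use an expander and a concentrator. Both come from standard random constructions, in the style of Pinsker~\cite{Pinsker}. We give the calculations in order to have explicit constants, which we have not optimized.

\begin{lemma}\label{lem:random}
Let $b$ be a positive integer, and let $U$ and $K$ be disjoint sets with $|U|=720b$ and $|K|=180b$.
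\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a graph $H$ on $U$, of maximum degree at most $22000$, in which any two disjoint sets of $b$ vertices are joined by an edge.
\item There is a bipartite graph $J$ with sides $U$ and $K$ in which every vertex of $K$ has degree at most $12$, and $|N_J(I)|\geq|I|$ for every $I\subseteq U$ with $|I|\leq3b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $11000$ independent uniformly random permutations $\pi$ of $U$, and join $u$ to $\pi(u)$ whenever they differ. For disjoint sets $I,I'$ of size $b$, a single permutation satisfies $\pi(I)\cap I'=\emptyset$ with probability at most $(1-\frac1{720})^b$. So the probability of failure is at most
\[
\binom{720b}{b}^2e^{-11000b/720}\leq\left((720e)^2e^{-11000/720}\right)^b<1,
\]
as $2\ln(720e)<15.2<11000/720$.

For (b), let $p=|K|$. Take three independent uniformly random four-to-one maps from $U$ onto $K$, and join each $u\in U$ to its images. For $I\subseteq U$ and $I'\subseteq K$, both of size $i$, a single map sends $I$ into $I'$ with probability at most $(i/p)^i$. Since $3b=p/60$ and $e^2/15<1/2$, the probability of failure is at most
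\[
\sum_{i=1}^{3b}\binom{4p}{i}\binom pi\left(\frac ip\right)^{3i}
\leq\sum_{i=1}^{3b}\left(\frac{4e^2i}{p}\right)^i
\leq\sum_{i\geq1}\left(\frac{e^2}{15}\right)^i<1.\qedhere
\]
\end{proof}

The graph $G_b$ has its vertex set partitioned into $U,K,P,W$, where
\[
|U|=720b,\qquad|K|=|P|=180b,\qquad|W|=3b.
\]
Its edges are
\begin{itemize}
\item the edges of the graphs $H$ and $J$ from Lemma~\ref{lem:random},
\item a perfect matching between $K$ and $P$,
\item all edges between $P$ and $W$, and
\item all edges inside $K\cup W$.
\end{itemize}
The set of terminals is $S=U\cup P$, so $|S|=900b$.

\subsection{Hitting sets}
We first show that no hitting set is much smaller than $S$.

\begin{lemma}\label{lem:cover}
Let $T$ be a tree on $t\leq b$ vertices. Every set $X$ that meets all $S$-rooted models of $T$ in $G_b$ has more than $900b-t$ vertices.
\end{lemma}

\begin{proof}
The graph $G_b-X$ has no matching of size $t$ between $S$ and the clique $K\cup W$, since its edges would be the branch sets of an $S$-rooted model of $K_t$. By K\H{o}nig's theorem, there is a set $X'\supseteq X$ with $|X'|<|X|+t$ that meets every edge between $S$ and $K\cup W$. We show that $|X'|\geq900b$.

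Let $I=U\setminus X'$. As $I\subseteq S$, the graph $H[I]$ has no model of $T$. By Theorem~\ref{thm:BRST}, it has a path decomposition with bags of size less than $b$. Suppose that $|I|\geq3b$. Order $I$ by the index of the last bag containing each vertex, and let $I_1$ consist of the first $b$ vertices. All neighbors of $I_1$ in $I\setminus I_1$ lie in the last bag containing the $b$th vertex. So at least $b$ vertices of $I\setminus I_1$ have no neighbor in $I_1$, contrary to Lemma~\ref{lem:random}(a). Hence $|I|<3b$.

If $P\subseteq X'$, then $X'$ contains the disjoint sets $P$, $U\setminus I$, and $N_J(I)$. Since $|N_J(I)|\geq|I|$, we get $|X'|\geq|P|+|U|=900b$.

If $P\not\subseteq X'$, then $W\subseteq X'$. In addition, $X'$ contains $U\setminus I$ and an end of each edge of the matching between $K$ and $P$. Since $|W|>|I|$, again $|X'|\geq900b$.
\end{proof}

\subsection{Packings}
The \emph{spider with $\ell$ legs} is obtained from $K_{1,\ell}$ by subdividing each edge once. It consists of a center and $\ell$ \emph{legs} with two vertices each. Every packing of spiders in $G_b$ wastes a fixed proportion of the terminals.

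\begin{lemma}\label{lem:packing}
If $G_b$ has $m$ vertex-disjoint $S$-rooted models of the spider with $\ell$ legs, then $2\ell m\leq(900-\frac1{204})b$.
\end{lemma}

\begin{proof}
Let $C$ be the union of the branch sets of the $m$ centers. Call the union of the two branch sets of a leg a \emph{limb}. In each branch set other than those of the centers, choose one terminal and call it \emph{used}. The limbs are connected, pairwise disjoint, and disjoint from $C$. Each contains exactly two used terminals and has a neighbor in $C$.

Let $d_U$ and $d_P$ be the numbers of unused terminals in $U$ and in $P$, and let $d=d_U+d_P=900b-2\ell m$. Clearly $|C\cap U|\leq d_U$.

Consider $v\in C\cap K$, and let $s\in P$ be matched to $v$. If $s$ is used, then it has a neighbor in its own limb. This neighbor is not $v$, so it is in $W$. At most $3b$ limbs meet $W$, and they contain at most $6b$ used terminals. Hence $|C\cap K|\leq d_P+6b$.

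Since $N_{G_b}(U)\subseteq K$, a limb that meets $U$ either meets $K$ or lies inside $U$. At most $180b$ limbs meet $K$. A limb inside $U$ has a neighbor in $C\cap U$ or in $C\cap K$, so the number of such limbs is at most
\[
22000\,|C\cap U|+12\,|C\cap K|\leq22000\,d+72b.
\]
Counting the used terminals in $U$, we obtain
\[
720b-d\leq2\,(180b+22000\,d+72b).
\]
Thus $44001\,d\geq216b$, and so $d\geq b/204$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\varepsilon=10^{-6}$ and $\ell=\lfloor(t-1)/2\rfloor$. Let $T$ be a $t$-vertex tree containing the spider with $\ell$ legs. Take $G=G_b$ with $b=\lceil(1+2\varepsilon)tk/900\rceil$. Since $t,k\geq1/\varepsilon$, we have $b\geq t$ and
\[
(1+2\varepsilon)tk\leq900b\leq(1+3\varepsilon)tk.
\]
By Lemma~\ref{lem:cover}, every set meeting all $S$-rooted models of $T$ has more than $900b-t\geq(1+\varepsilon)tk$ vertices.

Suppose that $G$ has $m$ disjoint $S$-rooted models of $T$. We have $900-\frac1{204}\leq900(1-5\varepsilon)$, so Lemma~\ref{lem:packing} gives
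\[
(t-2)m\leq2\ell m\leq(1-5\varepsilon)(1+3\varepsilon)tk<(1-2\varepsilon)tk\leq(t-2)k.
\]
Hence $m<k$.
\end{proof}

\section{Generalization to rooted forests}\label{sec:forests}

As in~\cite{CJRR}, we first apply the result for trees to obtain a narrow decomposition, and then cut along its bags. The saving comes from collecting about $t$ vertices' worth of components between consecutive cuts, rather than a single component.

\begin{theorem}[Hodor, La, Micek, and Rambaud~\cite{HLMR}]\label{thm:HLMR}
If $G$ has no $S$-rooted model of some $t$-vertex forest, then there are a set $M$ with $S\subseteq M\subseteq V(G)$ and a path decomposition of $G[M]$, with bags of size at most $2t-1$, such that the neighborhood of each component of $G-M$ is contained in a bag.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Assume that there are no $k$ disjoint models of $(F,R)$. Let $F_1,\dots,F_c$ be the components of $F$, and write $t_i=|V(F_i)|$ and $R_i=R\cap V(F_i)$. Let $T$ be a tree on $V(F)$ containing $F$. By Theorem~\ref{thm:main}, after deleting at most $7tk$ vertices, $G$ has no $S$-rooted model of $T$. Take $M$ and a path decomposition as in Theorem~\ref{thm:HLMR}.

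Suppose that $G-M$ has $k$ disjoint unrooted models of $T$. Delete at most $k$ bags containing the neighborhoods of the components of $G-M$ in which these models lie. The models now lie in components without terminals, and they provide $k$ disjoint copies of all the $F_i$ with $R_i=\emptyset$. In this case, call $i$ \emph{wanted} if $R_i\neq\emptyset$.

Otherwise, by~\cite{DJMM} and Theorem~\ref{thm:BRST}, after deleting at most $tk$ vertices outside $M$, every component $C$ of $G-M$ has a path decomposition with bags of size less than $t$. For each $C$, take a bag $W$ containing its neighborhood, add $W$ to all bags of the decomposition of $C$, and insert them right after $W$. This gives a path decomposition of the whole remaining graph. In this case, every $i$ is \emph{wanted}.

In both cases we have deleted at most $9tk$ vertices, and the bags have size at most $3t$. In the remaining graph, every model of $(F_i,R_i)$ with $i$ wanted meets a nonempty interval of bags. Two such models with disjoint intervals are disjoint: if they shared a vertex lying in no bag, both would meet the neighborhood of its component of $G-M$.

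For wanted $i$, a \emph{batch of type $i$} is a set of $m_i=\lceil t/t_i\rceil$ disjoint models of $(F_i,R_i)$. We seek $\lceil k/m_i\rceil\leq kt_i/t+1$ batches of type $i$, so at most $k+c$ batches in all. Set $a_0=0$. As long as possible, let $a_j$ be the least index such that the models whose intervals lie in $(a_{j-1},a_j]$ include a batch of a type that is still sought, and take one such batch.

We cannot find all the batches, as that would give $k$ disjoint models of $(F,R)$. So some type $i$ is still sought at the end. Delete the bags with indices $a_1,a_2,\dots$, of which there are fewer than $k+c$. Every remaining model of $(F_i,R_i)$ has its interval in one of the at most $k+c$ gaps left by these indices. For each gap, the subgraph induced by the union of these models meets no bag outside the gap. By the choice of the indices, it has fewer than $m_i$ disjoint models of $(F_i,R_i)$. Theorem~\ref{thm:main} meets all its models with at most $7t_i(m_i-1)\leq7t$ vertices.

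In total, at most $9tk+(3t+7t)(k+c)$ vertices meet all models of $(F_i,R_i)$, and hence all models of $(F,R)$.
\end{proof}

\section{Open problems}\label{sec:open}

Let $\gamma$ be the least constant such that Theorem~\ref{thm:main} holds with the bound $\gamma t(k-1)$. We have shown that $1+10^{-6}<\gamma\leq7$.

\begin{problem}
Determine $\gamma$. In particular, is $\gamma\leq2$?
\end{problem}

Our counterexample needs a large value of $k$, and a tree with a vertex of large degree whose neighbors are mostly not leaves. It leaves open whether the bound $t(k-1)$ holds for paths, for stars, or for $k=2$. We also do not know whether the term depending on $c$ can be removed from Theorem~\ref{thm:forest}.

\end{document}
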